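\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}

\begin{document}
\title{The polyhedral Saint-Venant inequality for large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a three-dimensional P\'olya--Szeg\H{o} inequality for the $p$-torsional rigidity. For all sufficiently large $p$, the cube and the regular octahedron, dodecahedron and icosahedron are the unique maximizers among convex polyhedra of the same volume with no more faces and no more edges. The proof is analytic. It rests on a partition of a polyhedron in which volumes are balanced against solid angles, on a sharp comparison between the cells and tetrahedra, and on a convexity property of these tetrahedra with respect to their angles. The case $p=2$ remains open.
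\end{abstract}
\maketitle

\section{Introduction and statement of the result}

Among sets of given volume, the ball has the largest $p$-torsional rigidity. For $1<p<\infty$ and a bounded open set $\Omega$, this quantity is
\begin{equation}\label{eq:tau}
\tau_p(\Omega):=\max_{u\in W^{1,p}_0(\Omega)}\int_\Omega\bigl(su-(s-1)|\nabla u|^p\bigr)\,dx,
\qquad s:=\frac p{p-1}.
\end{equation}
The maximizer $u_\Omega$ is unique, it solves $-\Delta_pu=1$, and
$\tau_p(\Omega)=\int u_\Omega=\int|\nabla u_\Omega|^p$.

P\'olya and Szeg\H{o} \cite{PS} conjectured that, among $n$-gons of given area, the regular one maximizes the torsional rigidity and minimizes the first Dirichlet eigenvalue. These conjectures were recently proved by Bogosel, Bucur and Fragal\`a \cite{BBF}, Li \cite{Li} and Wang \cite{W1}. Wang \cite{W2} then extended them to the $p$-Laplacian.

In space, the corresponding problem asks whether the Platonic solids are optimal among polyhedra. Steiner symmetrization applies to tetrahedra and to polyhedra of octahedral type, but it does not preserve the number of faces or vertices of the other three types. D\'iaz-Avalos and Laurain \cite{DL} found Platonic solids as numerical minimizers of the first eigenvalue, and similar evidence for torsion is reported in \cite{OV}. Osting and Viator \cite{OV} proved that the cube is a local minimizer of the eigenvalue. Faifman and Polterovich \cite{FP} proved that each Platonic solid minimizes it among its own linear images of equal volume. We know of no published global result on the torsion of the cube, the dodecahedron or the icosahedron, for any finite $p$.

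We solve the torsion problem when $p$ is large. In what follows, a polyhedron is the interior of a three-dimensional convex polytope.

\begin{theorem}\label{thm:main}
Let $P_*$ be a cube, or a regular octahedron, dodecahedron or icosahedron. There is $p_0<\infty$ with the following property. If $p\ge p_0$, and $P$ is a polyhedron of the same volume as $P_*$ with no more faces and no more edges than $P_*$, then
\[
\tau_p(P)\le\tau_p(P_*),
\]
with equality if and only if $P$ is congruent to $P_*$.
\end{theorem}

By Euler's formula, the cube and the dodecahedron are therefore optimal among all polyhedra with at most $6$ and $12$ faces. The octahedron and the icosahedron are optimal among all polyhedra with at most $6$ and $12$ vertices. The theorem does not reach the classical exponent $p=2$. The number $p_0$ comes from a compactness argument and is not explicit.

The proof begins with a partition of $P$ into convex cells, one for each face. We use the weighted cells and the convex potential method of \cite[Theorem~2]{BBF}, with plane angles replaced by the spherical functional of Aleksandrov's problem \cite{Ol}. Partitions of this kind go back to Solynin and Zalgaller \cite{SZ}, and affine functions of the angle are prescribed in \cite{W1,W2}. The partition first shows that maximizers approach $P_*$ as $p\to\infty$. To show that they \emph{equal} $P_*$, we refine it so that each cell is a tetrahedron with thin slivers removed. We transplant the optimal flux of $P_*$ to each tetrahedron by a linear map (compare \cite{GHL,W2} in the plane). We then prove that removing the slivers lowers the energy by more than a dilation to the same volume would.

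\bigskip
{\bf Plan of the paper.} Section~\ref{sec:outline} states the intermediate results and deduces Theorem~\ref{thm:main} from them. Lemma~\ref{lem:area} is proved in Section~\ref{sec:area}, Theorems~\ref{thm:partition} and~\ref{thm:limit} in Section~\ref{sec:partition}, Theorem~\ref{thm:refined} in Section~\ref{sec:refined}, and Lemma~\ref{lem:W} and Theorem~\ref{thm:cell} in Section~\ref{sec:cell}.

\section{Proof outline of Theorem~\ref{thm:main}}\label{sec:outline}

Let $P_*$ be centred at the origin with inradius $1$. It has $f_*$ faces with $k_*$ sides each, and $e_*=f_*k_*/2$ edges. Let $\PP$ be the class of polyhedra of volume $|P_*|$ with at most $f_*$ faces and at most $e_*$ edges. We write $d_P$ for the distance to $\partial P$.

\subsection{Right triangles and orthoschemes}
For a planar set $\Delta$, let
\[
\omega(\Delta):=\int_\Delta(1+|y|^2)^{-3/2}\,dy
\]
be the solid angle of the cone over $\Delta\times\{1\}$. Let $\Delta(a,b)$ be the right triangle with vertices $(0,0)$, $(a,0)$, $(a,b)$, where $a,b>0$. We denote by $\varphi$ its angle at the origin, by $\omega$ its solid angle, and by $\A=ab/2$ its area. With
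\[
g_0=(0,0,1),\qquad g_1=(a,0,1),\qquad g_2=(a,b,1),
\]
the \emph{orthoscheme} of height $H$ over this triangle is
\[
K(a,b,H):=\bigl\{H(x_0g_0+x_1g_1+x_2g_2):\ x_k>0,\ x_0+x_1+x_2<1\bigr\}.
\]
Its \emph{base} is the face opposite to the origin. The \emph{depth} $Z=H(1-x_0-x_1-x_2)$ is the distance to the plane of the base.

The planes of symmetry cut $P_*$ into $4e_*$ copies of $K_*=K(a_*,b_*,1)$, for which $\varphi_*=\pi/k_*$ and $\omega_*=\pi/e_*$. In particular
\[
4e_*\A_*=|\partial P_*|=3|P_*|,\qquad \int_{P_*}d_{P_*}=\frac{|P_*|}4 .
\]
The next lemma is a form of L.~Fejes T\'oth's moment lemma \cite{FT} and of the convexity used by Florian \cite{Fl}. We need a nondegenerate Hessian, so we include a proof.

\begin{lemma}\label{lem:area}
\begin{itemize}
\item[(i)] The pair $(\varphi,\omega)$ gives smooth coordinates on the set of triangles $\Delta(a,b)$, with range $\{0<\omega<\varphi<\pi/2\}$. In these coordinates, $\A$ has positive definite Hessian.
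\item[(ii)] Let $L=\alpha\omega-\beta\varphi-\gamma$ be the affine function tangent to $\A$ at $(\varphi_*,\omega_*)$. Then $\alpha>1$, $\beta>0$, $\gamma>0$, and
\begin{equation}\label{eq:budget}
2\pi\beta f_*+4\gamma e_*=4\pi\alpha-3|P_*|<2\pi\alpha .
\end{equation}
\item[(iii)] Every convex polygon $\Delta$ with at most $k$ sides satisfies
\[
|\Delta|\ge\alpha\,\omega(\Delta)-2\pi\beta-2k\gamma .
\]
Equality holds only if $\Delta$ is a copy of a face of $P_*$ centred at the origin.
\end{itemize}
\end{lemma}

\begin{proof} See Section~\ref{sec:area}. \end{proof}

\subsection{Volume--angle partition}
Let $P$ have faces $F_1,\dots,F_f$. Let $k_i$ be the number of sides of $F_i$, let $\nu_i$ be its outer unit normal, and let $h_i$ be the signed distance to its plane, positive in $P$. For $t\in\R^f$, set
\begin{align*}
Q_i&:=\{x\in P:\ e^{t_i}h_i(x)<e^{t_m}h_m(x)\ \text{ for all }m\ne i\},\\
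N_i&:=\{\xi\in S^2:\ e^{t_i}\nu_i\cdot\xi>e^{t_m}\nu_m\cdot\xi\ \text{ for all }m\ne i\},\\
\Delta_i&:=\{y\in\nu_i^\perp:\ e^{t_m}\nu_m\cdot(\nu_i+y)\le e^{t_i}\ \text{ whenever $F_m$ and $F_i$ share an edge}\}.
\end{align*}
Up to null sets, the $Q_i$ partition $P$ and the $N_i$ partition $S^2$. Each $Q_i$ is a nonempty polyhedron having $F_i$ as a face.

\begin{theorem}[Volume--angle partition]\label{thm:partition}
Let $\tilde\alpha>0$ and $\gamma_i\ge0$ satisfy $\Gamma:=\sum_i\gamma_i<2\pi\tilde\alpha$. There exists $t\in\R^f$ such that
\begin{equation}\label{eq:balance}
\frac{|Q_i|}{|P|}=\frac{\tilde\alpha|N_i|-\gamma_i}{4\pi\tilde\alpha-\Gamma},\qquad i=1,\dots,f.
\end{equation}
For such $t$, the set $\Delta_i$ is a convex polygon with at most $k_i$ sides, $\omega(\Delta_i)\ge|N_i|$, and
\begin{equation}\label{eq:up}
x+z(\nu_i+y)\in Q_i\qquad\text{for all }x\in Q_i,\ y\in\Delta_i,\ 0\le z<h_i(x).
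\end{equation}
\end{theorem}

\begin{theorem}[The limit problem]\label{thm:limit}
Every $P\in\PP$ satisfies $\int_Pd_P\le|P|/4$. Equality holds only if $P$ is congruent to $P_*$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:partition} and~\ref{thm:limit}] See Section~\ref{sec:partition}. \end{proof}

Theorem~\ref{thm:limit} is a form of the isoperimetric inequality for polyhedra studied by Steiner, Goldberg and Fejes T\'oth (see \cite{FT}). Here it serves only to locate the maximizers. Near $P_*$ we need a finer partition. From now on, $\eta:=1/100$.

\begin{definition}
Let $K$ be a congruent copy of $K(a,b,H)$, with coordinates $x_0,x_1,x_2$, and let $Q\subseteq K$ be a polyhedron. The pair $(Q,K)$ is \emph{tight} if:
\begin{itemize}
\item[(T1)] increasing the coordinates of a point of $Q$ gives a point of $Q$, as long as it gives a point of $K$;
\item[(T2)] each point of $K\setminus Q$ has at most one coordinate $\ge\eta$.
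\end{itemize}
\end{definition}

\begin{theorem}[Refined partition]\label{thm:refined}
Let $P_n\in\PP$ converge to $P_*$ in the Hausdorff distance. Let $L_n$ be affine functions of $(\varphi,\omega)$ with $L_n\to L$ and $L_n(\varphi_*,\omega_*)=\A_*$. For large $n$ there are $4e_*$ tight pairs $(Q_j,K_j)$, with $K_j$ congruent to $K(a_j,b_j,H_j)$, such that:
\begin{itemize}
\item[(a)] the $Q_j$ partition $P_n$ up to a null set, and the base of each $K_j$ lies in the plane of a face of $P_n$;
\item[(b)] $(a_j,b_j,H_j)\to(a_*,b_*,1)$ and $\sup_{Q_j}|Z-d_{P_n}|\to0$ as $n\to\infty$;
\item[(c)] $3|Q_j|\le L_n(\varphi_j,\omega_j)$;
\item[(d)] if $Q_j=K_j$ and $(a_j,b_j,H_j)=(a_*,b_*,1)$ for all $j$, then $P_n$ is congruent to $P_*$.
\end{itemize}
\end{theorem}

\begin{proof} See Section~\ref{sec:refined}. \end{proof}

\subsection{Optimization on a cell}
Let
\[
S=(S_1,S_2,S_3):=-|\nabla u_{P_*}|^{p-2}\nabla u_{P_*}
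\]
be the optimal flux of $P_*$, restricted to $K_*$. With $\Lambda:=\operatorname{diag}(a/a_*,b/b_*,1)$, define the following functions of $(\varphi,\omega)$:
\[
E_p:=\frac1{|K_*|}\int_{K_*}|\Lambda S|^s,\qquad
W_p:=\A\,\Bigl(\frac{E_p^*}{E_p}\Bigr)^{3/s}.
\]
Here $E_p^*:=E_p(\varphi_*,\omega_*)=\tau_p(P_*)/|P_*|$. Let $L_p$ be the affine function tangent to $W_p$ at $(\varphi_*,\omega_*)$.

\begin{lemma}[Angular convexity]\label{lem:W}
On a fixed neighbourhood of $(\varphi_*,\omega_*)$, we have $E_p\to1/4$ and $W_p\to\A$ in $C^2$ as $p\to\infty$. Hence $L_p\to L$. Moreover, for large $p$ and on a neighbourhood independent of $p$, we have $W_p\ge L_p>0$, with $W_p=L_p$ only at $(\varphi_*,\omega_*)$.
\end{lemma}

\begin{theorem}[Comparison for tight pairs]\label{thm:cell}
There is $\varepsilon>0$ such that the following holds whenever $p>1/\varepsilon$ and $|(a,b,H)-(a_*,b_*,1)|<\varepsilon$. Let $(Q,K)$ be tight, with $K$ congruent to $K(a,b,H)$. Let $u\in W^{1,p}(Q)$ vanish on $\overline Q\cap\{Z=0\}$ and satisfy $u\ge(Z-\eta)_+$. Then
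\[
\int_Q\bigl(su-(s-1)|\nabla u|^p\bigr)\le E_p^*\,|Q|\Bigl(\frac{3|Q|}{W_p(\varphi,\omega)}\Bigr)^{s/3},
\]
and the inequality is strict unless $Q=K$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:W} and Theorem~\ref{thm:cell}] See Section~\ref{sec:cell}. \end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
We first record two standard barriers, which give the known convergence $u_P\to d_P$ of \cite{BDM}. Suppose that $P$ lies in a slab $\{0<h<D\}$, with $h$ affine and $|\nabla h|=1$. The comparison principle gives
\[
u_P\le\frac{D^s-(D-h)^s}{s}\le D^{s-1}h .
\]
Comparing also with the torsion function of the ball of centre $x$ and radius $d_P(x)$, we obtain
\begin{equation}\label{eq:barrier}
\frac{3^{1-s}}{s}\,d_P^{\,s}\le u_P\le(\operatorname{diam}P)^{s-1}d_P,\qquad u_P\le w(P)^s,
\end{equation}
where $w(P)$ is the minimal width of $P$.

Suppose that Theorem~\ref{thm:main} is false. Then there are $p_n\to\infty$ and $P_n\in\PP$, not congruent to $P_*$, with $\tau_{p_n}(P_n)\ge\tau_{p_n}(P_*)$.

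By \eqref{eq:barrier}, $\tau_{p_n}(P_*)\to|P_*|/4$, so the widths $w(P_n)$ are bounded below. Since the volume is fixed, the diameters are bounded. After translations, a subsequence converges to a polyhedron $P_\infty$. The numbers of faces and of vertices cannot increase in the limit. By Euler's formula, neither can the number of edges, so $P_\infty\in\PP$. Using \eqref{eq:barrier} again, $\int_{P_\infty}d_{P_\infty}\ge|P_*|/4$. By Theorem~\ref{thm:limit}, after rigid motions, $P_n\to P_*$.

Apply Theorem~\ref{thm:refined} with $L_n=L_{p_n}$. Fix a large $n$, and write $p=p_n$, $P=P_n$ and $u=u_P$. By \eqref{eq:barrier} and (b), we have $u\ge(Z-\eta)_+$ on every $Q_j$. Therefore
\[
\begin{aligned}
\tau_p(P)&=\sum_j\int_{Q_j}\bigl(su-(s-1)|\nabla u|^p\bigr)
\underset{(1)}{\le}E_p^*\sum_j|Q_j|\Bigl(\frac{3|Q_j|}{W_p(\varphi_j,\omega_j)}\Bigr)^{s/3}\\
&\underset{(2)}{\le}E_p^*\sum_j|Q_j|\Bigl(\frac{3|Q_j|}{L_p(\varphi_j,\omega_j)}\Bigr)^{s/3}
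\underset{(3)}{\le}E_p^*\,|P|=\tau_p(P_*).
\end{aligned}
\]
Step (1) is Theorem~\ref{thm:cell}, step (2) is Lemma~\ref{lem:W}, and step (3) is Theorem~\ref{thm:refined}(c).

By the choice of $P_n$, all three steps are equalities. The first gives $Q_j=K_j$ for every $j$. The second gives $(a_j,b_j)=(a_*,b_*)$. The third gives $3|Q_j|=\A_*$, that is, $H_j=1$. By (d), $P_n$ is congruent to $P_*$, a contradiction. \qed

\section{Proof of Lemma~\ref{lem:area}}\label{sec:area}

(i) Integration in polar coordinates gives $\omega=\varphi-\psi$, where
\[
\sin\psi=\frac{\sin\varphi}{\sqrt{1+a^2}}.
\]
For fixed $\varphi$, the angle $\psi$ decreases from $\varphi$ to $0$ as $a$ runs over $(0,\infty)$. This proves the claim about coordinates. Moreover,
\[
2\A=\tan\varphi\Bigl(\frac{\sin^2\varphi}{\sin^2\psi}-1\Bigr)=B-\sin\varphi\cos\varphi,
\qquad B:=\frac{\sin^3\varphi}{\cos\varphi}\cot^2\psi .
\]
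Put $c=\cos^2\varphi$ and $d=\cos^2\psi>c$. Take the Hessian of $\A$ in the variables $(\varphi,\psi)$. Multiply its first row and column by $\sin\varphi\cos\varphi$, and its second row and column by $\sin\psi\cos\psi$. The result is
\[
B\begin{pmatrix}1+2c^2/d&-(1+2c)\\-(1+2c)&1+2d\end{pmatrix}.
\]
The last matrix has positive diagonal entries and determinant $2(d-c)^2/d>0$. Since $(\varphi,\psi)$ is a linear function of $(\varphi,\omega)$, (i) follows.

\smallskip
(ii) Let $\rho^2=1+a^2$ and $r^2=1+a^2+b^2$, so that $r=\tan\varphi/\tan\psi$. In the variables $(\varphi,\psi)$,
\[
\partial_\psi\A=-\rho^2r,\qquad \partial_\varphi\A=\rho^2+\frac{r^2-1}2 .
\]
Evaluating at $(a_*,b_*)$, we find
\[
\alpha=\rho^2r>1,\qquad \beta=\tfrac12(r-1)(1+2a_*^2-r).
\]
As $\varphi_*\le\pi/3$, we have $r^2\le1+4a_*^2<(1+2a_*^2)^2$. Thus $\beta>0$. The function $\lambda\mapsto\A(\lambda\varphi_*,\lambda\omega_*)$ is strictly convex and tends to $0$ as $\lambda\to0$. Its tangent line at $\lambda=1$ is therefore negative at $0$, which says that $\gamma>0$.

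The identity in \eqref{eq:budget} is $4e_*L(\varphi_*,\omega_*)=3|P_*|$. The inequality is equivalent to $|\partial P_*|>2\pi\alpha$. Note that $\rho$ and $r$ are the midradius and the circumradius of $P_*$. For the cube, $\alpha=2\sqrt3$ and $|\partial P_*|=24$. For the octahedron, $\alpha=3\sqrt3/2$ and $|\partial P_*|=12\sqrt3$. For the other two solids, $r^2=15-6\sqrt5$, so $\alpha<r^3<2$, while $|\partial P_*|>4\pi$. The inequality holds in each case.

\smallskip
(iii) Let $T$ be a triangle with a vertex at the origin, of angle $\theta$. We claim that
\begin{equation}\label{eq:triangle}
|T|-\alpha\,\omega(T)\ge-\beta\theta-2\gamma,
\end{equation}
with equality only if the altitude from the origin cuts $T$ into two copies of $\Delta(a_*,b_*)$. If the foot of this altitude lies on the opposite side, the claim follows from $\A\ge L$, applied to one or two right triangles, and from $\gamma>0$.

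Otherwise, $T$ has radial function $R(\vartheta)=h/\cos\vartheta$ on an interval $[\vartheta_1,\vartheta_2]\subset(0,\pi/2)$, and
\[
|T|-\alpha\,\omega(T)=\int_{\vartheta_1}^{\vartheta_2}G(R(\vartheta))\,d\vartheta,
\qquad G(R):=\frac{R^2}2-\alpha+\frac{\alpha}{\sqrt{1+R^2}}.
\]
The function $G$ decreases up to some $R_0>0$ and increases afterwards. Let $\vartheta_0\in[\vartheta_1,\vartheta_2]$ minimize $|R-R_0|$. Consider the right triangle with radial function $\tilde R(\vartheta)=a/\cos(\vartheta-\vartheta_1)$ on the same interval, where $a$ is fixed by $\tilde R(\vartheta_0)=R(\vartheta_0)$. Both $\tilde R$ and $R/\tilde R$ are increasing, so $\tilde R$ lies between $R$ and $R_0$ everywhere. Hence $G(R)\ge G(\tilde R)$, and
\[
|T|-\alpha\,\omega(T)\ge-\beta\theta-\gamma>-\beta\theta-2\gamma .
\]
This proves the claim.

If the origin is interior to $\Delta$, join it to the vertices and sum \eqref{eq:triangle}. This gives (iii), with its equality case. If it is not, translate $\Delta$ so that its point nearest to the origin moves to the origin. This does not decrease $\omega(\Delta)$. The angles $\theta$ then have sum at most $\pi$, and the inequality is strict. \qed

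\section{Proof of Theorems~\ref{thm:partition} and~\ref{thm:limit}}\label{sec:partition}

\subsection{The partition}
Define
\[
\mathsf A(t):=\int_{S^2}\max_i\bigl(t_i+\log(\nu_i\cdot\xi)_+\bigr)\,d\xi,\qquad
\mathsf B(t):=\frac1{|P|}\int_P\min_i\bigl(t_i+\log h_i\bigr)\,dx .
\]
Since $P$ is bounded, $\max_i\nu_i\cdot\xi\ge c_0>0$ on $S^2$. Thus both integrals are finite. Ties between two indices occur on null sets. Hence $\mathsf A$ and $\mathsf B$ are $C^1$, with
\[
\partial_i\mathsf A=|N_i|,\qquad \partial_i\mathsf B=|Q_i|/|P|.
\]
The convex function
\[
\Psi(t):=\tilde\alpha\,\mathsf A(t)-\sum_i\gamma_it_i-(4\pi\tilde\alpha-\Gamma)\,\mathsf B(t)
\]
does not change when a constant is added to all the $t_i$. Normalize by $\min_it_i=0$, and let $M=t_l=\max_it_i$. The integrand of $\mathsf A$ is at least $M+\log(\nu_l\cdot\xi)$ on a hemisphere, and at least $\log c_0$ everywhere. Also $\mathsf B\le\log\operatorname{diam}P$. Consequently
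\[
\Psi(t)\ge(2\pi\tilde\alpha-\Gamma)M-C,
\]
with $C$ independent of $t$. So $\Psi$ has a minimum point, and $\nabla\Psi=0$ there is \eqref{eq:balance}.

The set $\Delta_i$ is an intersection of $k_i$ half-planes whose outer normals are those of the polygon $F_i$. Hence it is bounded. We have $\nu_i\cdot\xi>0$ on $N_i$, so $N_i$ lies in the cone over $\nu_i+\Delta_i$. As $|Q_i|>0$, equation \eqref{eq:balance} gives $|N_i|>0$. Thus $\Delta_i$ is a nondegenerate polygon and $\omega(\Delta_i)\ge|N_i|$.

Finally, let $x\in Q_i$ and $y\in\Delta_i$. If $F_m$ shares an edge with $F_i$, the function $e^{t_m}h_m-e^{t_i}h_i$ is nondecreasing in the direction $\nu_i+y$. At the point $x'=x+h_i(x)(\nu_i+y)$ we therefore have $h_i=0$, and $h_m>0$ for all such $m$. So $x'\in F_i\subset\overline{Q_i}$, and \eqref{eq:up} follows from the convexity of $Q_i$. \qed

\subsection{The limit problem}
Let $P\in\PP$ have $f$ faces and $e$ edges. Take $\tilde\alpha=\alpha$ and $\gamma_i=2\pi\beta+2k_i\gamma$. By Lemma~\ref{lem:area}(ii),
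\[
\Gamma=2\pi\beta f+4\gamma e\le4\pi\alpha-3|P|<2\pi\alpha .
\]
Theorem~\ref{thm:partition} and Lemma~\ref{lem:area}(iii) give
\begin{equation}\label{eq:chain}
3|Q_i|\le\alpha|N_i|-\gamma_i\le\alpha\,\omega(\Delta_i)-\gamma_i\le|\Delta_i|=3|\Pi_i|,
\end{equation}
where $\Pi_i:=\{z(\nu_i+y):0\le z\le1,\ y\in\Delta_i\}$ is a pyramid of height $1$.

Put $Q_i(z):=Q_i\cap\{h_i>z\}$. By \eqref{eq:up}, $Q_i(z)+z\Pi_i\subseteq Q_i$. When $Q_i(z)$ is nonempty, the Brunn--Minkowski inequality yields
\[
|Q_i(z)|^{1/3}\le|Q_i|^{1/3}-z|\Pi_i|^{1/3}\le(1-z)|Q_i|^{1/3}.
\]
Integrating in $z$, we obtain
\[
\int_{Q_i}d_P\le\int_{Q_i}h_i\le\frac{|Q_i|}4 .
\]
The inequality of Theorem~\ref{thm:limit} follows by summation.

Suppose that equality holds. Then $|Q_i|=|\Pi_i|$ and $\sup_{Q_i}h_i=1$ for every $i$. By \eqref{eq:up}, $\overline{Q_i}$ contains a translate of $\Pi_i$, and so coincides with it. Equality holds throughout \eqref{eq:chain}. By Lemma~\ref{lem:area}(iii), $\overline{Q_i}$ is a copy of the pyramid joining the centre of $P_*$ to a face. If $F_i$ and $F_m$ share an edge, the lateral faces of $Q_i$ and $Q_m$ on that edge lie in the same half-plane. The two pyramids are thus mirror images of each other. So $P$ is obtained from one pyramid by the same reflections that produce $P_*$. \qed

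\section{Proof of Theorem~\ref{thm:refined}}\label{sec:refined}

We often omit the index $n$. Write $L_n=\alpha_n\omega-\beta_n\varphi-\gamma_n'$.

\par\medskip\noindent-- \textit{The combinatorial type.}
For large $n$, the polyhedron $P_n$ has at least as many faces and vertices as $P_*$, and at most as many edges. By Euler's formula, all three numbers agree. The vertices and face planes of $P_n$ can then be labelled so as to converge to those of $P_*$. Every vertex--face incidence of $P_n$ is an incidence of $P_*$, and both polyhedra have $2e_*$ incidences. Hence they have the same combinatorial type.

\par\medskip\noindent-- \textit{The face cells.}
Apply Theorem~\ref{thm:partition} with $\tilde\alpha=\alpha_n$ and $\gamma_i=2\pi\beta_n+2k_*\gamma_n'$. This is allowed for large $n$, by Lemma~\ref{lem:area}(ii). Since $4\pi\alpha_n-\Gamma=4e_*\A_*=3|P_n|$, we get
\begin{equation}\label{eq:face}
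3|Q_i|=\alpha_n|N_i|-\gamma_i\le\alpha_n\omega(\Delta_i)-2\pi\beta_n-2k_*\gamma_n' .
\end{equation}
Normalize by $\max_it_i=0$. We claim that $t\to0$.

Suppose first that $t$ is unbounded. Along a subsequence, $t_i$ stays bounded for $i$ in a nonempty proper set $I$ of indices, and $t_m\to-\infty$ for $m\notin I$. Then $\sum_I|Q_i|\to0$ and $\liminf\sum_I|N_i|\ge2\pi$. This contradicts \eqref{eq:face} and \eqref{eq:budget}.

Any limit point of $t$ therefore solves \eqref{eq:balance} for $P_*$, with the limiting coefficients. The vector $0$ is also a solution. If the limit point is not $0$, let $I$ be the set of its vanishing coordinates. Compared with $t=0$, the sum $\sum_I|Q_i|$ is strictly smaller, while $\sum_I|N_i|$ is not smaller. This contradicts \eqref{eq:balance}, and proves the claim.

It follows that $h_i-d_{P_n}\to0$ uniformly on $Q_i$. It also follows that $\Delta_i$ converges to a copy of a face of $P_*$ centred at the origin. For large $n$, the segments from the origin to its vertices and the perpendiculars to its sides cut $\Delta_i$ into $2k_*$ right triangles $\Delta_{ij}$. Their parameters $(a_{ij},b_{ij})$ tend to $(a_*,b_*)$. Setting $\ell_{ij}:=L_n(\varphi_{ij},\omega_{ij})>0$, we can rewrite \eqref{eq:face} as
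\begin{equation}\label{eq:face2}
3|Q_i|\le\sum_j\ell_{ij}.
\end{equation}

\par\medskip\noindent-- \textit{Subdivision of a face cell.}
Fix $i$, and let $\Sigma_j\subset\nu_i^\perp$ be the sector spanned by $\Delta_{ij}$. Consider the polygon circumscribed about the unit circle of $\nu_i^\perp$ whose outer normals lie along the boundary rays of these sectors. Its vertices $c_j$ have normal cones $\Sigma_j$. For $\mu\in\R^{2k_*}$, put
\[
Q_{ij}:=\{x\in Q_i:\ c_j\cdot x+\mu_j>c_l\cdot x+\mu_l\ \text{ for all }l\ne j\}.
\]
We choose $\mu$ so that
\[
|Q_{ij}|=m_j:=|Q_i|\,\ell_{ij}\Big/\sum_l\ell_{il}.
\]
As in \cite{AHA}, it suffices to minimize
\[
\int_{Q_i}\max_j(c_j\cdot x+\mu_j)\,dx-\sum_jm_j\mu_j .
\]
This function is $C^1$, and it is coercive modulo constants because every $m_j$ is positive. Property (c) now follows from \eqref{eq:face2}.

Normalize by $\max_j\mu_j=0$. Since no $Q_{ij}$ is empty, $\mu$ is bounded. A limit point of $\mu$ divides a pyramid of $P_*$ into cells of equal volume, as does $\mu=0$. If the limit point were not $0$, the cells with $\mu_j=0$ would have a strictly larger total volume than they have for $\mu=0$. So $\mu\to0$.

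\par\medskip\noindent-- \textit{The containing orthoschemes.}
One leg of $\Delta_{ij}$ lies on the side of $\Delta_i$ defined by some adjacent face $F_m$. Let $K_{ij}$ be given by the four inequalities
\[
h_i>0,\qquad e^{t_i}h_i<e^{t_m}h_m,\qquad c_j\cdot x+\mu_j>c_{j\pm1}\cdot x+\mu_{j\pm1}.
\]
The last three define a translate of the cone over $\nu_i+\Delta_{ij}$. Thus $K_{ij}\supseteq Q_{ij}$ is congruent to $K(a_{ij},b_{ij},H_{ij})$, with depth $Z=h_i$. It converges to one of the $4e_*$ copies of $K_*$ in $P_*$. This gives (a) and (b). Condition (T1) follows from \eqref{eq:up}, and from $(c_j-c_l)\cdot y\ge0$ for $y\in\Sigma_j$.

We turn to (T2). The cell $Q_{ij}$ is cut out of $K_{ij}$ by the remaining inequalities in the definitions of $Q_i$ and $Q_{ij}$. Each of them says that an affine function is positive. This function converges to a nonzero linear form $(\nu_i-\nu_l)\cdot x$ or $(c_j-c_l)\cdot x$, which is nonnegative on the limiting orthoscheme.

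This form is not proportional to any of the three forms defining the lateral faces. Indeed, forms of the first kind do not vanish at $\nu_i$, and those of the second kind do. Moreover, no three of the $\nu_l$ are collinear, and no three of the $c_l$ are collinear. In the coordinates $x_0,x_1,x_2$, the form therefore has at least two positive coefficients. For large $n$, the corresponding inequality can fail in $K_{ij}$ only where those two coordinates are smaller than $\eta$. This is (T2).

Finally, under the hypothesis of (d), each plane $\{e^{t_i}h_i=e^{t_m}h_m\}$ through an edge makes equal angles with the two faces. So all the $t_i$ are equal, and $Z=d_{P_n}$ on each cell. Then $\int_{P_n}d_{P_n}=|P_n|/4$, and Theorem~\ref{thm:limit} applies. \qed

\section{Proof of Lemma~\ref{lem:W} and Theorem~\ref{thm:cell}}\label{sec:cell}

\subsection{The flux of the regular solid}
Assume that $p>3$, so that $s<2$ and $W^{1,p}$ functions on polyhedra are continuous up to the boundary. By uniqueness, $u_{P_*}$ is invariant under the symmetries of $P_*$. A function $\zeta\in W^{1,p}(K_*)$ vanishing on the base extends by reflections to a function in $W^{1,p}_0(P_*)$. Testing the equation with this extension gives
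\begin{equation}\label{eq:weak}
-\int_{K_*}S\cdot\nabla\zeta=\int_{K_*}\zeta .
\end{equation}

Steiner symmetrization about a plane of symmetry leaves $P_*$ unchanged and does not decrease the functional in \eqref{eq:tau}. By uniqueness, it leaves $u_{P_*}$ unchanged. So $u_{P_*}$ is nonincreasing along perpendiculars leaving that plane. The three lateral faces of $K_*$ lie in planes of symmetry. Hence, almost everywhere in $K_*$,
\begin{equation}\label{eq:cone}
S\ \text{ is a nonnegative combination of the vectors $g_0,g_1,g_2$ of $K_*$.}
\end{equation}

\subsection{Angular convexity}
Taking $\zeta=Z$ in \eqref{eq:weak} shows that $S_3$ has mean $1/4$ on $K_*$. By Jensen's inequality and \eqref{eq:barrier},
\begin{equation}\label{eq:squeeze}
4^{-s}\le\frac1{|K_*|}\int_{K_*}|S_3|^s\le\frac1{|K_*|}\int_{K_*}|S|^s=E_p^*\le\frac{(\operatorname{diam}P_*)^{s-1}}4 .
\end{equation}
Both ends tend to $1/4$ as $p\to\infty$.

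Write $X=(a/a_*)^2$ and $Y=(b/b_*)^2$, so that
\[
|\Lambda S|^s=(XS_1^2+YS_2^2+S_3^2)^{s/2}.
\]
For $X,Y\in[1/2,2]$, the first and second derivatives of this expression in $(X,Y)$ are bounded by
\[
C\,(S_1^2+S_2^2)\,|S|^{s-2}\le\frac{2C}s\bigl(|S|^s-|S_3|^s\bigr).
\]
Here $C$ is an absolute constant, and the inequality follows from the concavity of $\lambda\mapsto\lambda^{s/2}$. By \eqref{eq:squeeze}, the integral of the right-hand side tends to $0$. Thus $E_p\to1/4$ and $W_p\to\A$ in $C^2$ near $(\varphi_*,\omega_*)$.

By Lemma~\ref{lem:area}(i), $W_p$ is strictly convex on a fixed disc around $(\varphi_*,\omega_*)$ for all large $p$. Since $L(\varphi_*,\omega_*)=\A_*>0$, we may shrink the disc so that $L_p>0$ on it. This proves Lemma~\ref{lem:W}. \qed

\subsection{Comparison for tight pairs}
We may assume that $K=K(a,b,H)=H\Lambda K_*$. Let $R:=K\setminus Q$, and define $\sigma$ on $K$ by
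\[
\sigma(H\Lambda x):=H\Lambda S(x).
\]
Then \eqref{eq:weak} and \eqref{eq:cone} hold with $(\sigma,K)$ in place of $(S,K_*)$, and
\[
\int_K|\sigma|^s=H^sE_p|K|.
\]

\par\medskip\noindent-- \textit{Restriction of the flux.}
We claim that every $w\in W^{1,p}(Q)$ with $w\ge0$, vanishing on $\overline Q\cap\{Z=0\}$, satisfies
\begin{equation}\label{eq:inflow}
\int_Qw\le-\int_Q\sigma\cdot\nabla w .
\end{equation}
If $Q=K$, this is \eqref{eq:weak}. Otherwise, let $\ell$ be the minimum of the signed distances, positive in $Q$, to the planes of those faces of $Q$ that meet the open set $K$. By (T1), $\ell$ is nondecreasing along $g_0,g_1,g_2$. By \eqref{eq:cone}, the cutoff $\chi_\delta:=\min\{1,\ell/\delta\}$ satisfies $\sigma\cdot\nabla\chi_\delta\ge0$ in $Q$. Extend $w\chi_\delta$ by zero to $K$, and use it in \eqref{eq:weak}. We obtain
\[
\int_Qw\chi_\delta=-\int_Q\chi_\delta\,\sigma\cdot\nabla w-\int_Qw\,\sigma\cdot\nabla\chi_\delta
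\le-\int_Q\chi_\delta\,\sigma\cdot\nabla w .
\]
Letting $\delta\to0$ proves \eqref{eq:inflow}.

Let $v:=(Z-\eta)_+$ on $K$. Apply \eqref{eq:inflow} to $w=u-v$, and \eqref{eq:weak} to $\zeta=v$. Adding the two relations gives
\[
\int_Qu+\int_Rv\le-\int_Q\sigma\cdot\nabla u-\int_R\sigma\cdot\nabla v .
\]
Multiply by $s$, and use Young's inequality $s|\sigma||\xi|\le|\sigma|^s+(s-1)|\xi|^p$ on $Q$ and on $R$. Since $|\nabla v|\le1$ and $sv\ge Z-\eta$, we get
\begin{equation}\label{eq:gain}
\int_Q\bigl(su-(s-1)|\nabla u|^p\bigr)\le H^sE_p|K|-\int_R\bigl(Z-\eta-(s-1)\bigr).
\end{equation}

\par\medskip\noindent-- \textit{Depth of the removed set.}
By (T2), $R$ is the disjoint union of the three sets $R_k:=R\cap\{x_k\ge\eta\}$ and a set on which all coordinates are smaller than $\eta$. On the latter, $Z\ge H(1-3\eta)$.

By (T1), a line parallel to $g_k$ that meets $R_k$ does so in an interval starting at $x_k=\eta$. At that starting point, $Z\ge H(1-3\eta)$, by (T2). On the interval, $Z$ is affine and nonnegative, so its mean is at least $H(1-3\eta)/2$. By Fubini's theorem,
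\begin{equation}\label{eq:depth}
\int_RZ\ge\frac{H(1-3\eta)}2\,|R| .
\end{equation}

\par\medskip\noindent-- \textit{Comparison with a dilation.}
As $\varepsilon\to0$, we have, uniformly in the admissible parameters,
\[
\frac{H(1-3\eta)}2-\eta-(s-1)\to0.475,\qquad \Bigl(1+\frac s3\Bigr)H^sE_p\to\frac13 .
\]
The second limit follows from Lemma~\ref{lem:W}. Fix $\varepsilon$ so small that the first quantity exceeds the second. By \eqref{eq:gain}, \eqref{eq:depth} and Bernoulli's inequality,
\[
\begin{aligned}
\int_Q\bigl(su-(s-1)|\nabla u|^p\bigr)
&\le H^sE_p\Bigl(|K|-\Bigl(1+\frac s3\Bigr)|R|\Bigr)\\
&\le H^sE_p\,|K|\Bigl(\frac{|Q|}{|K|}\Bigr)^{1+s/3}.
\end{aligned}
\]
The first inequality is strict if $|R|>0$, that is, if $Q\ne K$. Since $3|K|=H^3\A$, the last expression equals
\[
E_p\,|Q|\Bigl(\frac{3|Q|}{\A}\Bigr)^{s/3}=E_p^*\,|Q|\Bigl(\frac{3|Q|}{W_p}\Bigr)^{s/3}.
\]
This proves Theorem~\ref{thm:cell}. \qed

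\end{document}
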